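# Finite-size crossover in the fcc Ising antiferromagnet: From exponentially many ordered phases to six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the fcc Ising antiferromagnet with linear size $L\le18$ favor corrections $\sim L^{-2}$ to the transition temperature, and a crossover to the usual $L^{-3}$ law has been conjectured. Both laws are governed by the effective number $q$ of ordered phases, whose size dependence at positive temperature was unknown. We prove that at low temperature, uniformly in $L$, it is $q\simeq3[(1+t)^L+(1-t)^L]^2-6$, where $t=e^{-2L^2\sigma}$ and $\sigma\simeq e^{-16\beta}$. After adding many vacant states per site, which moves the first-order transition into this temperature range, we prove the entire crossover of the pseudo transition temperature from $L^{-2}$ to $L^{-3}$. For the transition of the unmodified model our argument is not rigorous. There the two-state ansatz shows that an $L^{-2}$ extrapolation is biased, and two terms of a series raise the published value $T_0=1.735047(46)$ by more than $3\times10^{-4}$.

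## I. Introduction

The Ising antiferromagnet on the face-centered cubic (fcc) lattice is a classic model of both alloy ordering and geometrical frustration. In units with $k_B=|J|=1$, its nearest-neighbor Hamiltonian is
$$\mathcal H=\sum_{\langle i,j\rangle}s_is_j,\qquad s_i=\pm1. \tag{1}$$
On a periodic lattice of $V=4L^3$ sites it has $3\cdot4^L-6$ ground states [1,2]. Low-temperature series single out six of them, the AB structures [3,4], whose dominance in the infinite system was established by Bricmont and Slawny [5]. On heating, the order is lost in a first-order transition.

Locating this transition has proved difficult. Binder [6] found $T_0=1.76$, and Beath and Ryan [7] found $1.7217(8)$. Mueller, Janke, and Johnston [8] then observed that an exponentially large number $q$ of ordered phases turns the usual shift $\sim L^{-3}$ into $L^{-2}$. They suggested that model (1) does so up to some crossover size. Stübel and Janke [9] found that the $L^{-2}$ ansatz fits best for $L\le18$ and extrapolated to $T_0=1.735047(46)$.

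Reference [9] leaves two questions open: the value of $q$ at $T>0$ and finite $L$, and the existence of the crossover. Kämmerer et al. [10] had argued heuristically that antiphase boundaries are suppressed only in large systems. The rigorous finite-size theory of Borgs and Kotecký [11] requires finitely many ground states and does not apply.

Here we determine $q$ for model (1) at all sufficiently low temperatures (Theorem 1). We then prove the crossover at the first-order transition of an extension of (1) by vacant states (Theorem 2). Neither theorem reaches the transition temperature of (1) itself. For that we give a derivation within the two-state ansatz used in Ref. [9].

Section II introduces the model and the tools. Section III contains the theorems, their proofs, and the consequences for $T_0$. Section IV concludes.

## II. Model and methods

### A. Model

The *sites* are the points $v\in\mathbb Z^3$ with even coordinate sum, on a torus $\Lambda$ with sides $2L_1,2L_2,2L_3$. Thus $V=4L_1L_2L_3$. The results concern $L_i=L$, but the proofs also use $L\le L_i\le2L$. Distances are taken in the maximum norm. *Lines* and *layers* are the axis-parallel lines and planes of lattice points, and a *slab* consists of the unit cubes between two successive layers. Each of the $2V$ unit cubes contains four mutually adjacent sites.

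We embed (1) in the family
$$\mathcal H_r=\sum_{\langle i,j\rangle}\left(s_is_j-4s_i^2s_j^2\right),\qquad s_i\in\{+1,-1,0\}, \tag{2}$$
where the vacant value $0$ is counted $r$ times. For $r=0$ this is (1) up to a constant. The device of such "invisible" states comes from Refs. [12,13].

Let $S_c$ be the total spin and $n_c$ the number of occupied sites of cube $c$, and let $N_0$ be the number of vacancies. Each bond lies in two cubes and each site in eight, so
$$\mathcal H_r+26V=E+26N_0,\qquad E=\sum_c\left[\tfrac14S_c^2+n_c(4-n_c)\right].$$
We therefore use the weights
$$w(s)=e^{-\beta E-hN_0},\qquad h=26\beta-\ln r,$$
with $h=\infty$ for model (1). Put $Z=\sum_sw(s)$ and $\phi=\lim V^{-1}\ln Z$.

A cube is *ground* if it has two spins of each sign, *empty* if all its sites are vacant, and *excited* otherwise. An excited cube contributes at least $1$ to $E$. A fully occupied cube is *odd* if its spin product is $-1$, and *ferromagnetic* if its spins are all equal. In a ground cube the two parallel-spin bonds lie in opposite faces, whose normal is the *type* of the cube.

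Up to a permutation of the axes, the ground states of (1) are the stacks
$$g(v)=\epsilon_{v_3}(-1)^{v_1}$$
with arbitrary layer signs $\epsilon_k=\pm1$ [1,2]. Each slab normal to axis 3 then has cubes of a single type, 1 or 2. Layer $k$ is a *fault* if its two slabs differ in type, that is, if $\epsilon_{k-1}\ne\epsilon_{k+1}$. The AB states are the stacks without faults.

Let $n(g)$ be the number of faults. The even and the odd layers form two Ising rings of length $L$, whose domain walls are the faults. Each AB state is a stack along two axes, and every other ground state along only one. Hence
$$\sum_gt^{n(g)}=Q_L(t):=3\left[(1+t)^L+(1-t)^L\right]^2-6, \tag{3}$$
with $Q_L(1)=3\cdot4^L-6$ and $Q_L(0)=6$.

The *reference states* are these ground states and, for $r>0$, the empty state $\emptyset$. Each has period two along at least two axes, so two distinct ones differ at every site of some line. A configuration has *background* $g$ if it agrees with $g$ at more than half of the sites of every line. There is at most one such $g$. We write $Z_g$ for the total weight of the configurations with background $g$.

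### B. Methods

#### 1. Finite-size scaling

In the two-state ansatz, the ordered and disordered peaks of the energy distribution have equal weight at
$$\beta_{\rm eqw}(L)\approx\beta_0-\frac{\ln q}{V\Delta\hat u}, \tag{4}$$
where $\Delta\hat u$ is the latent heat per site [8,9]. The factor $q$ is the ratio of the ordered partition function to its bulk value. For model (1) at low temperature we accordingly define
$$q(\beta,L)=Ze^{-\phi V}.$$

In all proofs $\beta$ is large, and either $h=\infty$ or $|h|\le1$. We set
$$x=e^{-4\beta},\qquad\eta=x^{1/8}.$$
The constants $C$, $c$ and those implied by $O(\cdot)$ are absolute.

#### 2. Chessboard estimates

The weight is a product over cubes and is invariant under reflection in every layer, so it is reflection positive. By the chessboard estimate [14], the probability that $m$ given cubes are excited is at most $\mathbb P(\text{all cubes excited})^{m/2V}$. The fully excited configurations weigh at most $3^Ve^{-2\beta V}\max(1,e^{-hV})$, while $Z\ge\max(1,e^{-hV})$. Therefore
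$$\mathbb P(m\text{ given cubes are excited})\le p^m,\qquad p=\sqrt3\,e^{-\beta}. \tag{5}$$

A *defect* $b$ is a maximal set of excited cubes connected by touching, and $|b|$ is its number of cubes. Its *halo* is the region within distance $|b|$ of $b$. The halo contains the bounding box of $b$ and has diameter at most $3|b|$. A *chain* is a sequence of distinct defects in which successive halos intersect. Its *mass* is $\sum|b_i|$.

We also consider two-sheeted covers of $\Lambda$: either two independent copies, or the torus doubled along one axis. In that case halos are projected to $\Lambda$.

**Lemma 1.** *On $\Lambda$ or on either cover:*

(a) *A chain of mass at least $R$ exists with probability at most $Vx^{R/8}$.*

(b) *A line with more than a fraction $\eta$ of its points in halos exists with probability at most $Ve^{-\eta L}$.*

(c) *A given point lies in a halo with probability at most $Cp$.*

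*Proof.* At most $C^m$ connected sets of $m$ cubes have a halo containing a given point. With (5), this gives (c).

Given $b_i$, there are at most $C^{|b_i|+|b_{i+1}|}$ choices of $b_{i+1}$ of prescribed size. Hence there are at most $VC^m$ possible chains of mass $m$, each present with probability at most $p^m$. Summing over $m\ge R$ gives (a).

A halo covers at most $4|b|$ points of a line. The event in (b), for one line, thus requires defects of total size at least $\eta L/2$ whose halos meet that line. By (5), its probability is at most
$$e^{-\beta\eta L/4}\prod_b\left[1+(pe^{\beta/2})^{|b|}\right]\le\exp\left(-\tfrac14\beta\eta L+CLe^{-\beta/2}\right)\le e^{-\eta L},$$
where $b$ runs over the connected sets whose halos meet the line. There are at most $V$ lines. ∎

We call a configuration *regular* if all chains have mass less than $L/10$ and the event in (b) does not occur.

#### 3. Removal of defects

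**Lemma 2.** *Suppose that all chains on $\Lambda$ have mass less than $R\le L/10$. Then there is a reference state $g$ such that every cube on which $s$ differs from $g$ lies in a halo. The nearest-neighbor components of $\{s\ne g\}$ have diameter at most $3R$.*

*Proof.* Two points of a connected union of halos are joined by a chain, so their distance is at most $3R$. The second claim therefore follows from the first. Each defect is small enough to be regarded as a subset of $\mathbb Z^3$.

*Vacancies.* Every triangle of bonds lies in one cube. Hence the occupied–vacant bonds in the cubes of a defect $b$ meet every triangle an even number of times. Triangles generate the cycles of the fcc lattice, so these bonds form the boundary of a finite set $U_b$ of sites. Looking at the extreme sites of $U_b$ shows that all cubes meeting it lie in the bounding box of $b$.

Switching the occupation in each $U_b$ in turn removes all occupied–vacant bonds. So $\bigcup U_b$ contains either all occupied sites or all vacant sites. In the first case take $g=\emptyset$. In the second, fill the vacancies with $+1$. Empty cubes become ferromagnetic, so every odd cube of the new configuration belongs to one of the original defects.

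*Odd cubes.* The spin products of the eight cubes at a site multiply to $1$. Thus every site belongs to an even number of odd cubes. These touch one another, so the set $\gamma$ of odd cubes of a single defect has the same property.

We use the polynomial formalism of Ref. [15]. Encode finite sets of points as Laurent polynomials over $\mathbb F_2$ in $z_1,z_2,z_3$, label cubes by their lowest corners, and put $P=\prod_i(1+z_i)$. The polynomial $P\gamma$ lists the points belonging to an odd number of cubes of $\gamma$, so it contains no sites. On each line in direction $i$ it is therefore a monomial times a polynomial in $z_i^2$. Being divisible by $1+z_i$, it is divisible by $1+z_i^2=(1+z_i)^2$.

Unique factorization gives $\gamma=PG$. Multiplication by $P^2$ is injective and preserves the parity of the coordinate sum, so $G$ contains no sites. Hence $F=z_1z_2z_3G$ is a set of sites, and flipping $F$ changes the spin product exactly on $\gamma$. Extreme degrees add under multiplication, so the cubes meeting $F$ lie in the bounding box of $\gamma$.

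Performing these flips for all defects gives a configuration $g$ without vacancies or odd cubes. It agrees with $s$ on every cube that does not lie in a halo.

*Ferromagnetic cubes.* In $g$, the bonds in opposite faces of a cube have equal spin products. The three products at the cube $(i,j,k)$ can thus be written $f^1_{jk},f^2_{ik},f^3_{ij}$. They multiply to $1$, and all equal $1$ exactly when the cube is ferromagnetic.

Suppose that $(0,0,0)$ is ferromagnetic but $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$ are not. Then $f^\mu_{10}=f^\mu_{01}=-1$ for all $\mu$. The cubes $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ now force $f^\mu_{11}=1$, so $(1,1,1)$ is ferromagnetic.

Any ferromagnetic cube therefore starts an endless monotone path of touching ferromagnetic cubes. Each of them lies in a halo, since otherwise it would be an excited cube of $s$. This contradicts the distance bound $3R$. Hence $g$ is a ground state. ∎

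For a regular configuration, the state $g$ of Lemma 2 is its background.

## III. Analytical results

### A. Number of ordered phases

**Theorem 1.** *There are absolute constants $\beta_*$ and $L_*$ such that, for model (1) with $\beta\ge\beta_*$ and $L\ge L_*$,*
$$q(\beta,L)=Q_L\!\left(e^{-2L^2\sigma}\right)\left[1+O(x^{10})\right],\qquad\sigma=\sigma(\beta,L)=x^4+O(x^5). \tag{6}$$
*For $L\ge x^{-9}$, moreover, $q=6+O(e^{-xL})$.*

With $t=e^{-2L^2\sigma}$, Eq. (6) has the following limits as $\beta\to\infty$.

| Lattice size | Effective degeneracy |
|---|---|
| $1\ll L\ll e^{8\beta}$ | $\ln q\sim2L\ln2$ |
| $L\sim y\,e^{8\beta}$ | $\ln q\sim2L\ln(1+e^{-2y^2})$ |
| $Lt\to\nu>0$, so that $L\sim2\sqrt\beta\,e^{8\beta}$ | $q\to12\cosh^2\nu-6$ |
| $Lt\to0$ | $q\to6$ |

The proof treats two overlapping ranges of $L$. For later use it also covers $|h|\le1$. For $h=\infty$, the terms belonging to $\emptyset$ are absent.

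#### 1. Small and intermediate lattices

**Proposition 1.** *There are $L$-independent quantities $a,d\le\phi$ with the following properties. For $L_*\le L\le x^{-11}$, up to errors $O(x^{10})Z$,*
$$Z_{\rm AB}=e^{aV},\qquad Z_\emptyset=e^{dV},\qquad\sum_{g\ne\emptyset}Z_g=Q_L(e^{-2L^2\sigma})\,e^{aV},\qquad Z=\sum_gZ_g,$$
*with $\sigma=x^4+O(x^5)$. Furthermore $a$, $d+h$, and their $\beta$-derivatives at fixed $r$ are $O(x^2)$.*

*Proof.* **Polymer expansion.** Fix $R=400$ and take $L_*\ge10R$. A *polymer* for a reference state $g$ is a connected set of sites of diameter at most $3R$, carrying values that differ from $g$ at each site. Two polymers are compatible if they neither overlap nor are adjacent. Let $Z_g^0$ be the total weight of the configurations obtained from $g$ by inserting compatible polymers.

No cube meets two compatible polymers, so $Z_g^0/w(g)$ is a polymer partition function. There are finitely many polymer shapes, and a polymer of energy $E$ has weight at most $Ce^{-\beta E}$.

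For any finite nonempty set of sites, at least eight cubes contain exactly one of its sites. They are found at its extreme points in the eight diagonal directions. Hence every polymer has $E\ge8$, and $E\ge26$ if it contains a vacancy or if $g=\emptyset$.

In a ground state, each site has eight antiparallel and four parallel neighbors. The weight of a polymer therefore depends on $g$ only through the polymer's own sites. For $n$ flipped spins joined by $U$ antiparallel and $U'$ parallel bonds of $g$,
$$E=8n-4U+4U'. \tag{7}$$

We apply the Kotecký–Preiss theorem [16] in the following form. Suppose that, for every polymer $F$, the sum of $w(F')e^{|F'|}$ over polymers $F'$ incompatible with $F$ is at most $|F|$. Then the logarithm of the polymer partition function is an absolutely convergent sum over clusters of polymers. The clusters incompatible with $F$ contribute at most $|F|$ in absolute value.

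The hypothesis holds for the weights $Ce^{-\beta_1E}$ with a fixed large $\beta_1$. By comparison, the clusters through a given site with total energy at least $m$ contribute at most
$$(Cx^{1/4})^m \tag{8}$$
in absolute value.

Clusters of diameter at least $L/2$ have $m\ge cL$, so together they contribute $O(x^{10})$ if $L_*$ is large. Thus, for all $L\ge L_*$,
$$\ln Z^0_{\rm AB}=aV+O(x^{10}),\qquad\ln Z^0_\emptyset=dV+O(x^{10}),$$
where $a$ and $d+h$ are the cluster sums per site in infinite volume. Their stated bounds follow from (8), since differentiation multiplies a cluster term by $O(m)$. Since $Z\ge Z_g^0$, we have $a,d\le\phi$.

**Comparison with $Z$.** For $L\le x^{-11}$, Lemmas 1(a) and 2 give $\sum_gZ_g^0\ge(1-x^{10})Z$.

In the ensemble defining $Z^0_g$, the background is $g$ unless some line meets at least $k=\lceil cL\rceil$ polymers. Given polymers occur with probability at most the product of their weights. The exception therefore has probability at most $V(CLx^2)^k/k!\le x^{10}$. Backgrounds are unique, so
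$$\sum_g|Z_g-Z_g^0|=O(x^{10})Z,\qquad\sum_gZ_g=\left[1+O(x^{10})\right]Z.$$

**Cost of a fault.** Let $g$ be a stack along axis 3, and group the clusters of diameter less than $L/2$ by the interval of layers they occupy. If no interior layer of the interval is a fault, then $g$ coincides there with one of the four AB stacks along axis 3. These four are related by spin reversal and by $v_1\leftrightarrow v_2$, which preserve each layer. Such intervals therefore cancel in $\ln(Z_g^0/Z^0_{\rm AB})$.

The remaining clusters occupy at least three layers and meet a fault. By (8), those of energy at least 20 contribute $O(L^2x^5)$ per fault. By (7), all others have energy at most 16, and they contain no vacancies. We classify them.

Project the flipped sites of the two layers bounding a slab onto $\mathbb Z^2$. The two layers project to different sublattices. The odd cubes of the slab correspond to the unit squares containing an odd number of projected points. These squares determine the projection and meet each row and column an even number of times. So a nonempty projection produces at least four odd cubes, and exactly four only if it is a full rectangle.

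A polymer occupying $j$ layers consequently has $E\ge4(j+1)$. Two polymers of energy 8 occupy at most two layers together. The only remaining case is one polymer in three layers, with $E=16$ and four rectangular projections.

Its top and bottom layers are then single sites, since a larger rectangle meets both sublattices. Its middle layer is either one site adjacent to both, or two sites at distance two with the top and bottom directly above and below their midpoint. The polymer is thus a three-site path or a vertical square, and by (7) all its bonds are antiparallel.

There are four such paths per middle site, whatever the stack. A square is centered at one of the $2L^2$ non-sites $v$ of the middle layer, and has corners $v\pm e_3$ and $v\pm e_i$ with $i=1$ or $2$. Exactly one value of $i$ works if that layer is not a fault, and none works if it is. This reproduces the leading splitting known from the series [4], now with a uniform remainder:
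$$\ln\frac{Z^0_g}{Z^0_{\rm AB}}=-2L^2n(g)\left[x^4+O(x^5)\right]+O(x^{10}).$$
Summing with (3), and using the continuity and monotonicity of $Q_L$, defines $\sigma$ and completes the proof. ∎

#### 2. Large lattices

**Proposition 2.** *Let $L\ge x^{-9}$, $L\le L_i\le2L$, and $\varepsilon=e^{-xL}$. With probability $1-O(\varepsilon)$, the configuration is regular and its background is an AB state or $\emptyset$. Let $M$ be the largest of the corresponding weights $Z_g$. Then, on the cubic torus, $M=e^{\phi V}[1+O(\varepsilon)]$.*

*Proof.* Regularity follows from Lemma 1, also on the covers.

**Absence of faults.** Fix an even integer $\ell\in[x^{-3},2x^{-3}]$ and put $\lambda=4/\ell^3$. Call a unit face normal to axis 3 a *seam* if it separates ground cubes of types 1 and 2. Let $N$ count the seams in odd layers, and set
$$Z^\lambda(L_1,L_2,L_3)=\sum_sw(s)e^{\lambda N}.$$
The summand factorizes over the slabs normal to axis 1 and is invariant under reflections along that axis. Hence $Z^\lambda=\operatorname{Tr}\mathsf T^{L_1}$ with $\mathsf T$ positive semidefinite, and $(Z^\lambda)^{1/L_1}$ is nonincreasing in $L_1$. The same holds for $L_2$, and also for $L_3$ when $\lambda=0$. In particular, $Z\ge e^{\phi V}$.

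On the torus with all $L_i=\ell$, Proposition 1 gives $Z\le8e^{4\phi\ell^3}$. With probability tending to one as $\beta\to\infty$, the configuration there is regular with an AB or empty background. Every seam then lies in a halo, so $N\le\ell^3$. In all cases $N\le4\ell^3$. Thus
$$Z^\lambda(\ell,\ell,\ell)\le8\left[e^4+o(1)\right]e^{4\phi\ell^3}\le e^{7+4\phi\ell^3},$$
and monotonicity yields
$$Z^\lambda(L_1,L_2,\ell)\le\exp\left(7L_1L_2/\ell^2+4\phi L_1L_2\ell\right).$$

Let $\mathsf K$ be the positive semidefinite transfer matrix between successive even layers normal to axis 3. Let $\mathsf K_*$ be the symmetric matrix obtained by requiring at least half of the $4L_1L_2$ faces of the intermediate layer to be seams. Since $\ell$ is even, its Schatten norm satisfies
$$\|\mathsf K_*\|_\ell^\ell=\operatorname{Tr}\mathsf K_*^\ell\le e^{-2\lambda L_1L_2\ell}Z^\lambda(L_1,L_2,\ell)\le\exp\left(-L_1L_2/\ell^2+4\phi L_1L_2\ell\right).$$
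By Hölder's inequality and $\ell\le L_3$, the probability that at least half the faces of a given odd layer are seams is
$$\frac{\operatorname{Tr}\mathsf K_*\mathsf K^{L_3-1}}{\operatorname{Tr}\mathsf K^{L_3}}\le\frac{\|\mathsf K_*\|_\ell}{Z^{1/L_3}}\le e^{-L_1L_2/\ell^3}\le e^{-L/8}.$$
By symmetry the analogous bound holds for every layer.

If the background of a regular configuration has a fault, every face of that layer not lying in a halo is a seam. A union bound over the layers proves the first claim. It also gives $Z\le8M$.

**Bulk value.** We exchange spins between two sheets, in the spirit of disagreement percolation [17]. That method was combined with chessboard estimates for hard squares in Ref. [18].

Let $g$ be an AB state or $\emptyset$. For a configuration on a two-sheeted cover, let $B\subset\Lambda$ be the set of sites above which at least one spin differs from $g$. Let $Y_g$ be the total weight of the configurations for which all components of $B$ have diameter less than $L/2$, and $B$ contains less than half the sites of every line.

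The weight $Y_g$ is the same for both covers. Indeed, above each component of $B$, either cover consists of two disjoint copies. Number the copies by a rule depending only on the component, and transport the spins from one cover to the other. Outside $B$, both spins equal $g$. This is a bijection preserving $B$ and $N_0$. It also preserves the total energy of the two lifts of each bond, and hence the weight.

The configurations counted by $Y_g$ have background $g$. Conversely, Lemma 2 shows that every regular configuration on the cover with background $g$ is counted. Writing $\Lambda'$ for the doubled torus, we obtain
$$Y_g\le Z_g(\Lambda)^2\le Y_g+O(\varepsilon)Z(\Lambda)^2,\qquad Y_g\le Z_g(\Lambda')\le Y_g+O(\varepsilon)Z(\Lambda').$$
Double the three sides of the cubic torus in turn. At each step, maximizing over $g$ and using $Z\le8M$ gives $\ln M(\Lambda')=2\ln M(\Lambda)+O(\varepsilon)$. Hence
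$$\ln M(2L)=8\ln M(L)+O(e^{-xL}).$$
The errors are summable under iteration, and $V^{-1}\ln M\to\phi$. This proves the second claim. ∎

*Proof of Theorem 1.* Both propositions apply at $L=\lfloor x^{-11}\rfloor$. Comparing them there gives
$$V\,|\max(a,d)-\phi|=O(x^{10})\qquad\text{for all }L\le x^{-11}. \tag{9}$$
For $h=\infty$, Proposition 1 and (9) give (6) in this range. For $L\ge x^{-9}$, the six AB states have equal weights, so Proposition 2 gives $q=6+O(e^{-xL})$. This implies (6) for $L>x^{-11}$, with $\sigma=x^4$. ∎

### B. Shift of the transition

For $r>0$, the ordered and disordered phases have energies per site close to $-26$ and $0$. We define $\beta_{\rm eqw}(L)$ by $\mathbb P(\mathcal H_r/V<-13)=1/2$. This probability is strictly increasing in $\beta$, so the solution is unique.

**Theorem 2.** *For all sufficiently large $r$, model (2) has a first-order transition at $\beta_0=\frac1{26}\ln r+O(x^2)$, with latent heat $\Delta\hat u=26+O(\eta)$. For every $L\ge L_*$,*
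$$\beta_{\rm eqw}(L)=\beta_0-\left[1+O(\eta)\right]\frac{\ln Q_L(e^{-2L^2\sigma})}{4L^3\Delta\hat u}, \tag{10}$$
*where $\sigma=x^4+O(x^5)$ and $x$ is evaluated at $\beta_{\rm eqw}(L)$. At fixed $r$,*
$$\lim_{L\to\infty}L^3\left[\beta_0-\beta_{\rm eqw}(L)\right]=\frac{\ln6}{4\Delta\hat u}. \tag{11}$$

In particular, as $r,L\to\infty$ with $Le^{-8\beta_0}\to y$,
$$L^2\Delta\hat u\left[\beta_0-\beta_{\rm eqw}(L)\right]\to\tfrac12\ln\left(1+e^{-2y^2}\right).$$
The $L^{-2}$ law of Refs. [8,9] is the case $y=0$, and (11) is the standard law.

*Proof.* Let $I$ be the interval of $\beta$ on which $|h|\le1$, centered at $\beta_c=\frac1{26}\ln r$. On $I$, $x$ varies by a bounded factor. We freeze at $\beta_c$ both the size threshold $x^{-10}$ and the value of $\eta$ in the definition of regularity. This does not affect the preceding estimates.

Below the threshold, put $A=e^{aV}$, $D=e^{dV}$, and $\varepsilon=\max_Ix^{10}$. Above it, let $A$ and $D$ be the weights of the regular configurations with a given AB background and with background $\emptyset$, and put $\varepsilon=\max_Ie^{-xL}$. With $Q=Q_L(e^{-2L^2\sigma})$, we have on $I$
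$$\max(A,D)=e^{\phi V}[1+O(\varepsilon)], \tag{12}$$
$$\partial_\beta\ln A=O(\eta)V,\qquad\partial_\beta\ln D=[-26+O(\eta)]V, \tag{13}$$
$$\mathbb P(\mathcal H_r/V<-13)=\frac{QA}{QA+D}+O(\eta). \tag{14}$$

Equation (12) follows from (9) and Proposition 2. Below the threshold, (13) is part of Proposition 1. Above it, a regular configuration differs from its background at $O(\eta)V$ sites. This gives (13), and also (14) with the smaller error $O(\varepsilon)$.

To get (14) below the threshold, use Lemma 1(c) and Markov's inequality. Except with probability $O(p)$, the halos cover less than a small fixed fraction of the sites. By Lemmas 1(a) and 2, the energy per site is then, with probability $1-O(p)$, within $1$ of $-26$ or of $0$, according to the background. Proposition 1 now gives (14).

At $\beta_c$, both $\ln A$ and $\ln D$ are $O(x^2)V$. Below the threshold this is Proposition 1. Above it, use $A,D\ge1$, Eq. (12), and $\phi=O(x^2)$, which follows from (9). By (13), there is a unique $\beta_L=\beta_c+O(x^2)$ at which $A=D$.

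Take two sizes $L<L'$. Between $\beta_L$ and $\beta_{L'}$, the two functions $V^{-1}\ln\max(A,D)$ have slopes differing by at least 25. By (12), both are within $O(\varepsilon/V)$ of $\phi$, where $\varepsilon$ and $V$ refer to the smaller size. Hence $\beta_L$ converges to a limit $\beta_0$, and
$$|\beta_L-\beta_0|=O(\varepsilon/V).$$
The convex function $\phi$ therefore has slope $-26+O(\eta)$ below $\beta_0$ and $O(\eta)$ above it. This is the asserted first-order transition.

At the ends of $I$ we have $|\ln(A/D)|\ge V/2$, whereas $\ln Q\le\ln(3\cdot4^L)$. By (14), $\beta_{\rm eqw}$ lies in $I$ and satisfies $\ln(QA/D)=O(\eta)$. Integrating (13) gives
$$[26+O(\eta)]\,V(\beta_L-\beta_{\rm eqw})=\ln Q+O(\eta).$$
Since $Q\ge6$, this proves (10).

Finally, fix $r$ and let $L\to\infty$. For $\theta>0$, Eq. (12) gives
$$A(\beta_0+\theta/V)/A(\beta_0)\to e^{\theta\phi'(\beta_0+)}.$$
The left side is the mean of $e^{-\theta(\mathcal H_r/V+26)}$ in the ensemble defining $A(\beta_0)$. Taking $\theta=1$ and $2$ shows that the bounded variable $\mathcal H_r/V$ converges in probability to a constant. The limit therefore holds for all real $\theta$, locally uniformly.

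The same argument applies to $D$, starting from $\theta<0$. Thus $A/D$ at $\beta_0+\theta/V$ tends to $e^{\theta\Delta\hat u}$. Equation (14), with error $O(\varepsilon)$ and $Q\to6$, now gives (11). ∎

### C. Analysis of the Monte Carlo estimate

This subsection concerns model (1) near $T_0$ and is not rigorous. Besides the two-state ansatz (4), it assumes that the structure proved above persists in the ordered phase. That is, $\ln(Z_g/Z_{\rm AB})$ is $-2L^2$ times a short-range, size-independent interaction of the layer signs.

Let $\delta$ be the mean of $-V^{-1}\ln(Z_g/Z_{\rm AB})$ over all stacks. For $L^2\delta\ll1$, a cumulant expansion gives
$$\ln q=\ln(3\cdot4^L-6)-V\delta+O(L^5\delta^2).$$
Inserting this into (4) yields
$$\beta_{\rm eqw}(L)=\beta_0+\frac{\delta}{\Delta\hat u}-\frac{\ln2}{2\Delta\hat u\,L^2}-\frac{\ln3}{4\Delta\hat u\,L^3}+O(L^{-4})+O(L^2\delta^2). \tag{15}$$
This has the form fitted in Ref. [9], but its intercept is $\beta_0+\delta/\Delta\hat u$. The fit locates the transition of a randomly stacked crystal, and its quality cannot reveal the offset.

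The sign of the offset needs no expansion. Specify a stack by requiring the staggered magnetization of each layer to exceed a threshold with a prescribed sign. Its weight is the trace of a product of $2L$ restricted slab transfer matrices. The $2L$-th power of the Schatten $2L$-norm of each factor is the weight of an AB stack. Hölder's inequality thus shows that AB stacks have the largest weight at every temperature, so $\delta\ge0$. The same argument is used for ice polytypes in Ref. [19].

To estimate $\delta$, we count the stack-dependent flipped sets of energy 20 in (7). There are three kinds:

- A square with one pendant site occurs 12 times per square.
- A chordless four-site path can be built in 25 ways on each antiparallel middle bond, except when it closes into a square. This gives $-4$ per square.
- A vertical $2\times3$ rectangle occurs twice per site when two successive layers are unfaulted.

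Parallel pairs, triangles, rhombi, stars, and the exclusion terms have stack-independent counts. Put $\alpha_k=0$ at a fault and $\alpha_k=1$ otherwise. The stack-dependent part of $\ln Z_g$ per site of layer $k$ is then
$$(x^4+8x^5)\,\alpha_k+2x^5\alpha_k\alpha_{k+1}+O(x^6).$$
An isolated fault has tension $\sigma=x^4(1+12x+\dots)$, and
$$\delta=\tfrac12x^4(1+11x+\dots).$$

At the fitted value $\beta=0.576353(15)$ of Ref. [9], $x=0.0997$. The two terms give $\sigma\approx2.2\times10^{-4}$ and $\delta\approx1.04\times10^{-4}$. Then $2L^2\sigma\approx0.14$ at $L=18$, and it reaches $1$ only near $L=50$. This accounts for the absence of a visible crossover in the simulations.

Both energy peaks lie in the window $-1.99\le\mathcal H/V\le-1$ sampled in Ref. [9], so $\Delta\hat u<1$. To this order, (15) gives
$$T_0\approx1.73505+\frac{3.1\times10^{-4}}{\Delta\hat u}>1.7353.$$
The correction is at least about seven times the quoted statistical error. The second term of the series is as large as the first, so we cannot assign an error bar to the corrected value.

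## IV. Conclusion

We determined the effective number of ordered phases of the fcc Ising antiferromagnet at low temperature, uniformly in the lattice size. It is the partition function of one-dimensional chains of stacking faults. It leaves its ground-state growth rate at $L\sim e^{8\beta}$ and falls to six near $L=2\sqrt\beta\,e^{8\beta}$. With sufficiently many vacant states, the same function provably governs the first-order transition. The shift $\sim L^{-2}$ is then a transient, and the asymptotic shift is $\ln6/(V\Delta\hat u)$.

A proof at the transition of the unmodified model remains open. Within the two-state ansatz, the $L^{-2}$ extrapolation underestimates $T_0$ by an amount set by the fault tension. That tension could be measured from the density of faults, approximately $t/(1+t)$ per layer, on lattices of the sizes already simulated. Together with (15), it would give a controlled value of $T_0$.

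## References

1. J. M. Luttinger, Phys. Rev. **81**, 1015 (1951).
2. A. Danielian, Phys. Rev. Lett. **6**, 670 (1961); Phys. Rev. **133**, A1344 (1964).
3. J. Slawny, J. Stat. Phys. **20**, 711 (1979).
4. N. D. Mackenzie and A. P. Young, J. Phys. C **14**, 3927 (1981).
5. J. Bricmont and J. Slawny, J. Stat. Phys. **54**, 89 (1989).
6. K. Binder, Phys. Rev. Lett. **45**, 811 (1980).
7. A. D. Beath and D. H. Ryan, Phys. Rev. B **73**, 174416 (2006).
8. M. Mueller, W. Janke, and D. A. Johnston, Phys. Rev. Lett. **112**, 200601 (2014); arXiv:1410.7928.
9. R. Stübel and W. Janke, arXiv:1810.05006 (2018).
10. S. Kämmerer, B. Dünweg, K. Binder, and M. d'Onorio de Meo, Phys. Rev. B **53**, 2345 (1996).
11. C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
12. R. Tamura, S. Tanaka, and N. Kawashima, arXiv:1005.1523 (2010).
13. A. C. D. van Enter, G. Iacobelli, and S. Taati, arXiv:1106.5907 (2011).
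14. J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025.
15. W. Holsztyński and J. Slawny, Commun. Math. Phys. **66**, 147 (1979); J. Haah, Commun. Math. Phys. **324**, 351 (2013).
16. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
17. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
18. D. Hadas and R. Peled, arXiv:2206.01276 (2022).
19. Z. Chen and S. Ran, arXiv:2608.07613 (2026).
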